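\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\eps}{\varepsilon}
\newcommand{\eve}{\mathscr{E}}
\newcommand{\cone}{\mathfrak{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\dV}{\dd\mathcal{V}}

\begin{document}

\title{Gravitational amplification of the photographic drift in relativistic thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A gas at rest seems to recede when its momentum is summed over the backward lightcone of a distant observer. In flat spacetime the apparent momentum of $N$ particles at temperature $\T$ is $N\T$. Dunkel, H\"anggi and Hilbert, who found this drift, asked whether curvature can amplify it, and later work has treated weak fields. Here we answer the question for static matter with isotropic pressure in fields of any strength. We first obtain the lightcone energy-momentum in closed form, allowing for interactions and caustics. For a self-gravitating sphere of gas with volume $V$ and wall pressure $P_*$, Einstein's equations then give an exact sum rule: the drift equals $7N\T-6P_*V$ plus an explicit positive remainder. A corresponding rule holds for every equation of state. Hence a fluid sphere bound by its own gravity always shows more than seven times the flat-space drift, and every factor above seven occurs. For self-bound gases the factor also has a universal upper bound, although their central redshift has none.
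\end{abstract}

\maketitle

\paragraph*{Introduction.--}
The energy, momentum and entropy of a body are sums over all of its parts. In relativity, such a sum has no meaning until one says at which event each part is to be recorded. The classical versions of relativistic thermodynamics use simultaneous events~\cite{VK}. Dunkel, H\"anggi and Hilbert (DHH)~\cite{DHH} proposed to use the events that appear on a photograph, i.e., the backward lightcone $\cone$ of an observation event $\eve$.

Their central prediction concerns an ideal gas in a container at rest in Minkowski spacetime. For a distant observer, also at rest, the momentum $\bs\U[\cone]$ of the gas points along the line of sight, away from the observer. Its magnitude is (see App.~\ref{app:notation} for units)
\begin{equation}\label{e:flat}
D=N\T .
\end{equation}
DHH left it as an open problem whether this apparent drift can be amplified in curved spacetime. The question matters because hot astrophysical objects are usually held together by gravity. It raises three difficulties: lightcones develop caustics, momenta at different points cannot simply be added, and the pressure that causes the drift is itself a source of the field.

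We first recall what is known in flat spacetime and in weak fields. We then construct $\U^\mu[\cone]$ in static spacetimes and evaluate it exactly. Our main result is a sum rule for self-gravitating spheres, Eq.~\eqref{e:sumrule}, which for an ideal gas replaces Eq.~\eqref{e:flat} by
\begin{equation}\label{e:preview}
D=7N\T-6P_*V+\Rem,\qquad \Rem>0 .
\end{equation}
The last part shows that the factor seven is optimal and discusses what can be inferred from redshifts alone.

\paragraph*{Model (static fluid).--}
Consider a static spacetime with metric
\begin{equation}\label{e:metric}
g=-\alpha^2\dd t^2+h_{ij}\,\dd x^i\dd x^j,\qquad \alpha=\ee^{-\zeta},
\end{equation}
whose optical metric $h/\alpha^2$ is complete. This includes stars and the exterior of a Schwarzschild black hole. The observer is static, and $t$ is normalized so that $\alpha=1$ at the observer. A source resting at $x$ is then seen with redshift $1+z=\ee^{\zeta(x)}$.

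The body occupies a bounded region. In the local static frame its energy-momentum tensor is
\begin{equation}\label{e:stress}
(\theta^{\mu\nu})=\mathrm{diag}(\eps,P,P,P),\qquad \eps\ge0,\quad P\ge0,
\end{equation}
and its particle and entropy currents have no spatial part. We assume no equation of state, so the matter may be interacting or degenerate. With $\dV$ the proper volume element, define
\begin{equation}\label{e:D0}
D_0:=\int\dV\;\alpha P .
\end{equation}
For a classical ideal gas of density $n$ and local temperature $T$ one has $P=nT$, and therefore
\begin{equation}\label{e:D0gas}
D_0=N\T,\qquad \T:=\langle\alpha T\rangle .
\end{equation}
Here $\T$ is the mean temperature as seen by the observer. In thermal equilibrium $\alpha T=\T$ is constant~\cite{TE}. Thus $D_0$ is the drift predicted by the flat-space formula~\eqref{e:flat}, and we call $D/D_0$ the \emph{amplification factor}.

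\paragraph*{Flat-space theory.--}
The backward lightcone meets receding particles more often than approaching ones. The phase space density $f$ acquires the weight $1+v_\parallel$, where $v_\parallel$ is the velocity away from the observer. The momentum density along the line of sight is then $\int\dd^3p\,f\,v_\parallel p_\parallel=P$. For a J\"uttner gas~\cite{Ju} this gives Eq.~\eqref{e:flat}~\cite{DHH}. Isotropic gases in smooth confining potentials are treated in Ref.~\cite{DH}.

\paragraph*{Weak-field theory.--}
Kaiser~\cite{Kaiser}, building on Ref.~\cite{ZPL}, applied the same weight to galaxy clusters. To first order in the Newtonian potential $\Phi$ and second order in the velocities, he found the mean redshift
\begin{equation}\label{e:kaiser}
-\langle\Phi\rangle+\tfrac12\langle v^2\rangle+\langle v_\parallel^2\rangle .
\end{equation}
The last term is the DHH drift per unit mass, $\T/m$. For an isolated isotropic system, the virial theorem makes the first term six times as large. The number $7=6+1$ can therefore be anticipated at leading order from Eq.~\eqref{e:kaiser}. More complete weak-field treatments of cluster redshifts are given in Refs.~\cite{Cai,DiDio}.

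\paragraph*{Discussion.--}
These expansions do not control a gravitationally bound gas at relativistic temperatures, where the drift is largest. Lightcone averages in cosmology~\cite{GMNV} and the thermodynamics of the lightcone itself~\cite{Barbosa} concern other quantities. Exact virial identities and inequalities are known in general relativity~\cite{GB,Heinzle,CCSS} but, to our knowledge, have not been related to the drift. Two questions remain:
\begin{itemize}
\item \emph{What energy-momentum does a photograph assign to a body in a strong field?}
\item \emph{Which amplification factors do Einstein's equations permit?}
\end{itemize}

\paragraph*{Photographic state variables.--}
Light rays follow geodesics of the optical metric~\cite{Perlick}. Let $\ell(x)$ be the optical distance from the observer to $x$. We take
\begin{equation}\label{e:cone}
\cone:=\{\,(t,x)\;|\;t=t_\eve-\ell(x)\,\},
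\end{equation}
which is the boundary of the causal past of $\eve$. Every particle of the body crosses $\cone$ exactly once, even if there are caustics. In other words, we keep for each particle the image with the shortest travel time. The flux of a current $J^\mu$ through $\cone$ is (App.~\ref{app:integral})
\begin{equation}\label{e:flux}
\int_\cone\dd\sigma_\mu\,J^\mu=\int\dV\;(J^0+\bs\nu\cdot\bs J).
\end{equation}
Components refer to the local static frame, and $\bs\nu$ is the unit tangent of the ray, directed away from the observer. Particle number, entropy and the conserved energy $\int\dV\,\alpha\eps$ therefore have the same values on $\cone$ as on a slice of constant $t$.

To add momenta, we ask what the observer can record about a particle of mass $m$ and local momentum $(p^0,p_\parallel,\bs p_\perp)$, where $p_\parallel=\bs\nu\cdot\bs p$. One datum is its redshift $z$, composed of a Doppler and a gravitational factor. The other is the velocity $\bs\mu$ of its image, measured against the image of a small static ruler next to it. During a proper time $\dd\tau$ the particle moves by $\bs p\,\dd\tau/m$. Since the spatial paths of the rays are fixed, only the transverse part shifts the image, and this shift is received over a time $(1+z)\dd\tau$. Hence
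\begin{equation}\label{e:data}
m(1+z)=\ee^{\zeta}(p^0+p_\parallel),\qquad m(1+z)\bs\mu=\bs p_\perp .
\end{equation}
We define the \emph{apparent momentum} $\hat p^\mu$ as the vector at $\eve$ that special relativity would infer from these data. It solves Eqs.~\eqref{e:data} with $\zeta=0$ and lies on the mass shell $(\hat p^0+\hat p_\parallel)(\hat p^0-\hat p_\parallel)=m^2+\hat p_\perp^2$. Therefore
\begin{equation}\label{e:boost}
\hat p^0\pm\hat p_\parallel=\ee^{\pm\zeta}(p^0\pm p_\parallel),\qquad \hat{\bs p}_\perp=\bs p_\perp ,
\end{equation}
where $\hat p_\parallel$ is the component along the direction $\bs n(x)$ of the image on the sky.

Equation~\eqref{e:boost} is a boost with rapidity $\zeta$. It is linear and independent of $m$, so it can be applied to the energy-momentum flux of any kind of matter. (Parallel transport along the ray~\cite{Synge} would reproduce $z$ as well, but it generally ascribes a transverse velocity to sources whose images stand still.)

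By Eqs.~\eqref{e:stress} and~\eqref{e:flux}, an element of $\cone$ carries the energy $\eps\,\dV$ and the momentum $P\bs\nu\,\dV$. Boosting and summing, we obtain
\begin{subequations}\label{e:U}
\begin{align}
\U^0[\cone]&=\int\dV\;(\eps\cosh\zeta+P\sinh\zeta),\\
\bs\U[\cone]&=\int\dV\;(\eps\sinh\zeta+P\cosh\zeta)\,\bs n .
\end{align}
\end{subequations}
These are the components of a four-vector at $\eve$, and for $\zeta=0$ they reduce to those of DHH. For a distant observer $\bs n$ becomes constant, and the drift is
\begin{equation}\label{e:D}
D=\int\dV\;(\eps\sinh\zeta+P\cosh\zeta).
\end{equation}
The bending of the rays has dropped out.

\paragraph*{Gas in an external field.--}
A J\"uttner gas in equilibrium has $T=\T/\alpha$ and $\eps=n(3T+mK_1/K_2)$, where the Bessel functions are evaluated at $m/T$. Equation~\eqref{e:D} becomes
\begin{equation}\label{e:juttner}
D=N\T\left\langle\frac{2}{\alpha^{2}}-1\right\rangle
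+Nm\left\langle\frac{K_1}{K_2}\sinh\zeta\right\rangle .
\end{equation}
If the gas lies deeper in the potential than the observer, then $\alpha<1$ and $D>N\T$. For a small container held at radius $r$ outside a black hole of mass $M$ and viewed from infinity,
\begin{equation}
\frac{D}{N\T}\ge\frac{r+2M}{r-2M},
\end{equation}
with equality in the ultrarelativistic limit. Thus \emph{an external field can amplify the drift without bound}. Conversely, if the observer sits so deep that $\alpha^2>2$ throughout the gas, the drift is reversed at every temperature.

\paragraph*{Self-gravitating spheres.--}
Now let the body generate the field, and place the observer at infinity. In terms of the proper distance $s$ from a regular center,
\begin{equation}\label{e:sphere}
g=-\alpha(s)^2\dd t^2+\dd s^2+r(s)^2\dd\Omega^2 .
\end{equation}
The fluid fills $0\le s\le s_*$, with $\eps$ piecewise continuous and not identically zero. A prime denotes $\dd/\dd s$, and an asterisk denotes the limit at $s_*$ from inside. We write $w:=r'$, $R:=r_*$ and $V:=4\pi R^3/3$.

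The fluid either ends at a free surface, $P_*=0$, or is enclosed by a thin wall. As in Ref.~\cite{DHH}, the wall is not counted in $D$ or $D_0$. The exterior is a Schwarzschild vacuum of mass $M$, so $\alpha_*^2=1-2M/R$. Inside, Einstein's equations give
\begin{equation}\label{e:mass}
w^2=1-\frac{2M_{\rm f}}{r},\qquad M_{\rm f}:=4\pi\int_0^s\dd s\;\eps r^2w .
\end{equation}
We require that the wall does not have negative mass, $M\ge M_{{\rm f}*}$, i.e.,
\begin{equation}\label{e:wall}
\alpha_*\le w_* .
\end{equation}
Equality holds for a free surface and for an idealized weightless wall.

Introduce $\bar\eps:=8\pi r^2\eps$, $\bar P:=8\pi r^2P$, and
\begin{equation}\label{e:variables}
\kappa:=\frac{r\alpha'}{\alpha},\qquad b:=1-w,\qquad q:=\kappa-b .
\end{equation}
The field equations then take the form (App.~\ref{app:einstein})
\begin{subequations}\label{e:field}
\begin{align}
(rb)'&=\tfrac12(\bar\eps-b^2),\label{e:field-a}\\
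\bar P&=2wq-b^2=2q-2qb-b^2,\label{e:field-b}\\
(r\alpha q)'&=\alpha\,(2\bar P-q),\label{e:field-c}\\
(w/\alpha)'&=-(\bar\eps+\bar P)/(2r\alpha).\label{e:field-d}
\end{align}
\end{subequations}

We first fix the signs of these variables. At the center $w=1$, and $w=0$ would imply $\bar P=-1$ by Eq.~\eqref{e:field-b}. Hence $w>0$ throughout, and the same equation gives $q\ge0$. Equation~\eqref{e:mass} gives $b\ge0$ and $b_*>0$. By Eq.~\eqref{e:field-d}, $w/\alpha$ does not increase outwards, so Eq.~\eqref{e:wall} extends to the familiar bound $\alpha\le w$ in the whole fluid (cf.\ Ref.~\cite{MV}). Altogether,
\begin{equation}\label{e:signs}
q\ge0,\qquad 0\le b\le1-\alpha\le\sinh\zeta ,
\end{equation}
and the last inequality is strict wherever $\alpha<1$.

Since $\dV=4\pi r^2\dd s$, we have $D_0=\frac12\int\dd s\,\alpha\bar P$ and $D=\int\dd s\,I$, where
\begin{equation}
I:=\tfrac12(\bar\eps\sinh\zeta+\bar P\cosh\zeta).
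\end{equation}
We eliminate $\bar\eps$ by means of Eq.~\eqref{e:field-a} and $r\zeta'=-\kappa$:
\begin{equation}
I=(rb\sinh\zeta)'+\tfrac12b^2\sinh\zeta+(b\kappa+\tfrac12\bar P)\cosh\zeta .
\end{equation}
Equation~\eqref{e:field-b} shows that $b\kappa+\frac12\bar P=q+\frac12b^2$. With $\cosh\zeta=\sinh\zeta+\alpha$ this yields
\begin{equation}
I=(rb\sinh\zeta)'+(q+b^2)\sinh\zeta+\alpha(q+\tfrac12b^2).
\end{equation}
For the last term, Eqs.~\eqref{e:field-b} and~\eqref{e:field-c} give
\begin{align}
\alpha(q+\tfrac12b^2)&=\alpha(2q-qb-\tfrac12\bar P)\notag\\
&=\tfrac72\alpha\bar P-2(r\alpha q)'-\alpha qb .
\end{align}
We arrive at the local identity
\begin{align}
I={}&\tfrac72\alpha\bar P+\bigl[r(b\sinh\zeta-2\alpha q)\bigr]'\notag\\
&+b^2\sinh\zeta+q\,(\sinh\zeta-\alpha b).\label{e:local}
\end{align}
Integrating over the fluid and using $6P_*V=R\bar P_*=R(2wq-b^2)_*$, we find the sum rule
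\begin{subequations}\label{e:sumrule}
\begin{equation}
D=7D_0-6P_*V+\Rem ,
\end{equation}
\begin{align}
\Rem={}&\int_0^{s_*}\dd s\,\bigl[b^2\sinh\zeta+q\,(\sinh\zeta-\alpha b)\bigr]\notag\\
&+R\,\bigl[b\,(\sinh\zeta-b)+2q\,(w-\alpha)\bigr]_* .\label{e:remainder}
\end{align}
\end{subequations}
By Eqs.~\eqref{e:wall} and~\eqref{e:signs}, all four terms of $\Rem$ are nonnegative, and the third is strictly positive. Hence
\begin{equation}\label{e:lower}
D>7D_0-6P_*V
\end{equation}
for every equation of state and at every field strength. The density need not decrease outwards, and the body need not be stable. For $P_*=0$ the conclusion is that \emph{a fluid sphere bound by its own gravity shows more than seven times the flat-space drift}.

The remainder is controlled by the central redshift $z_c:=1/\alpha(0)-1$. For a free surface or a weightless wall (App.~\ref{app:upper}),
\begin{equation}\label{e:upper}
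0<\Rem<5z_c(2+z_c)\,D_0 .
\end{equation}
When gravity is switched off, $\Rem$ vanishes and an ideal gas has $P_*V=N\T$. The sum rule then reads $D=7N\T-6N\T$, which is the result~\eqref{e:flat} of DHH. For a self-bound sphere it gives instead
\begin{equation}\label{e:two-sided}
7<\frac{D}{D_0}<2+5(1+z_c)^2 .
\end{equation}

\paragraph*{Range of the amplification factor.--}
To see which factors occur, consider the stars of uniform density~\cite{MTW}. At fixed $R$ they exist for $0<M/R<4/9$ and have
\begin{gather}
w=\Bigl(1-\frac{2Mr^2}{R^3}\Bigr)^{1/2},\qquad \alpha=\frac{3w_*-w}{2},\notag\\
\alpha P=\tfrac12\eps\,(w-w_*).
\end{gather}
The ratio $D/D_0$ depends continuously on $M/R$. As $M/R\to0$ we have $z_c\to0$, so the ratio tends to $7$ by Eq.~\eqref{e:two-sided}. As $M/R\to4/9$ we have $w_*\to1/3$, and $D_0$ stays bounded. However, $D\ge\frac12\int\dV\,P/\alpha$, and the pointwise limit of $P/\alpha$ behaves like $r^{-4}$ at the center. By Fatou's lemma, $D\to\infty$. Together with Eq.~\eqref{e:lower}, this proves that \emph{the amplification factors of self-bound fluid spheres fill exactly the interval $(7,\infty)$}.

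The divergence in this example relies on pressures far above the energy density. Ideal gases, whether classical or degenerate, and isotropic star clusters obey $P\le\eps/3$. Such systems can still have arbitrarily large $z_c$~\cite{HLR}, so Eq.~\eqref{e:two-sided} does not bound their amplification uniformly. A uniform bound nevertheless exists. We prove in App.~\ref{app:gas} that every self-bound sphere with $P\le\eps/3$ satisfies
\begin{equation}\label{e:gas}
7<D/D_0<500 .
\end{equation}
The upper constant has not been optimized. Its finiteness shows that, unlike an external field, \emph{the gravity of a self-bound gas cannot amplify the drift indefinitely}.

\paragraph*{Observable consequences.--}
Often only redshifts are available. An observer who attributes each of them to radial motion assigns the momentum $m\sinh\ln(1+z)$ to each particle. By Eqs.~\eqref{e:data} and~\eqref{e:boost},
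\begin{equation}
m\sinh\ln(1+z)=\hat p_\parallel+\frac{\alpha\,p_\perp^2}{2(p^0+p_\parallel)} .
\end{equation}
According to Eq.~\eqref{e:flux}, particles appear on $\cone$ with the density $f\,(p^0+p_\parallel)/p^0$. For an ideal gas, the last term therefore contributes $\alpha\int\dd^3p\,f\,p_\perp^2/(2p^0)=\alpha P$ per unit volume. The total spectroscopic drift is
\begin{equation}\label{e:spectro}
D_{\rm sp}=D+D_0 .
\end{equation}
It equals $2N\T$ in flat spacetime and exceeds $8N\T$ for every self-bound sphere of classical ideal gas. This form of the result involves no convention for comparing vectors at different points.

The thermal bias can also be removed exactly. Take particles at a given point, with rapidity $\eta$ and isotropically distributed angle $\vartheta$ to the ray, and put $y:=\ln(1+z)-\zeta$. Then $\ee^y=\cosh\eta+\sinh\eta\cos\vartheta$, and the weight on $\cone$ is $\ee^y/\cosh\eta$. The probability density of $y$ is thus
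\begin{equation}\label{e:shell}
\phi_\eta(y)=\frac{\ee^{2y}}{\sinh2\eta},\qquad |y|\le\eta .
\end{equation}
Any isotropic distribution is a mixture of these, so it obeys the fluctuation relation $\phi(y)=\ee^{4y}\phi(-y)$. Integrating over $y$ and over the body gives
\begin{equation}\label{e:unbiased}
\bigl\langle(1+z)^{-4}\bigr\rangle_\cone=\langle\alpha^4\rangle .
\end{equation}
This is the value one would find if all particles were at rest. In flat spacetime, Eq.~\eqref{e:unbiased} is implicit in Kaiser's calculation of the energy flux of unresolved sources~\cite{Kaiser}.

Essentially no other statistic has this property. For a smooth function $F$ of $\ln(1+z)$, the mean with respect to Eq.~\eqref{e:shell} is
\begin{equation}
F(\zeta)+\frac{\eta^2}{6}\left(\frac{\dd^2F}{\dd\zeta^2}+4\frac{\dd F}{\dd\zeta}\right)+O(\eta^4).
\end{equation}
It is independent of $\eta$ for all $\zeta$ only if $F=A+B(1+z)^{-4}$ with constants $A$ and $B$.

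\paragraph*{Conclusions.--}
Lightcone thermodynamics extends to static spacetimes in the closed form~\eqref{e:U}, and curvature does amplify the apparent drift. For self-gravitating spheres, the sum rule~\eqref{e:sumrule} connects the boxed gas of DHH with bodies confined by gravity alone. For the latter, the factor seven suggested by the Newtonian virial theorem is a strict and optimal lower bound in the full theory. In weak fields, six of the seven parts are gravitational redshift, which hydrostatic equilibrium ties to the temperature.

We have assumed isotropic pressure and an ideal photograph that records all particles with equal weight. Rotation, anisotropic stress and flux-limited sampling are not covered. The best upper constant in Eq.~\eqref{e:gas} also remains to be found.

\appendix

\section{Notation}
\label{app:notation}
We set $c=G=k_{\rm B}=1$ and use the signature $(-,+,+,+)$. Brackets $\langle\cdot\rangle$ denote an average over particles at fixed $t$, and $\langle\cdot\rangle_\cone$ denotes an average over their crossings of $\cone$. In Eq.~\eqref{e:boost}, the planes transverse to the ray at its two ends are identified by an isometry, e.g., by parallel transport in the optical metric. No result depends on this choice, because the mean transverse momentum of each volume element vanishes.

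\section{Surface integrals on the lightcone}
\label{app:integral}
Since the optical metric is complete, each point is joined to the observer by a shortest ray. The distance $\ell$ is Lipschitz and hence differentiable almost everywhere. At points of differentiability its gradient with respect to $h$ is $\bs\nu/\alpha$.

Along a timelike worldline $|\dd\ell/\dd t|<1$, so $t+\ell$ is strictly increasing. If the worldline stays in a bounded region, $t+\ell$ takes every real value. The worldline therefore crosses $\cone$ exactly once.

In the coordinates of Eq.~\eqref{e:metric}, the flux of a current through the graph $t=t_\eve-\ell(x)$ is
\begin{equation}
\int\dd^3x\;\alpha\sqrt{\det h}\;(J^t+J^i\partial_i\ell).
\end{equation}
Inserting $J^t=J^0/\alpha$ and $\partial_i\ell=\nu_i/\alpha$ gives Eq.~\eqref{e:flux}. If images with longer travel times were counted too, each branch would add an integral of the form~\eqref{e:D} over part of the body. For $\zeta\ge0$ this can only increase $D$, so the lower bounds would persist.

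In the metric~\eqref{e:sphere}, $(r/\alpha)\sin\psi$ is constant along a ray, where $\psi$ is its angle to the radial direction. Since $r/\alpha$ is bounded in the fluid, $\bs n(x)$ tends uniformly to the direction of the center as the observer recedes. This justifies the step from Eq.~\eqref{e:U} to Eq.~\eqref{e:D}, however strong the lensing.

\section{Field equations}
\label{app:einstein}
For the metric~\eqref{e:sphere}, the temporal, radial and angular Einstein equations are
\begin{subequations}
\begin{align}
\bar\eps&=1-w^2-2rw',\label{a:tt}\\
\bar P&=w^2-1+2w\kappa,\label{a:ss}\\
\bar P&=r^2\alpha''/\alpha+rw'+w\kappa=r(\kappa+w)'+\kappa^2 .\label{a:ang}
\end{align}
\end{subequations}
Equation~\eqref{a:tt} gives $[r(1-w^2)]'=w\bar\eps$, which is Eq.~\eqref{e:mass}. Inserted into $(rb)'=wb-rw'$, it gives Eq.~\eqref{e:field-a}. Setting $\kappa=q+b$ in Eq.~\eqref{a:ss} gives Eq.~\eqref{e:field-b}. The sum of Eqs.~\eqref{a:tt} and~\eqref{a:ss} is $\bar\eps+\bar P=2(w\kappa-rw')$, which is Eq.~\eqref{e:field-d}.

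Finally, $\kappa+w=1+q$, so Eq.~\eqref{a:ang} reads $rq'=\bar P-\kappa^2$. Hence
\begin{equation}
(r\alpha q)'=\alpha\,[(1+q)q+\bar P-\kappa^2].
\end{equation}
Since $q^2-\kappa^2=-2qb-b^2=\bar P-2q$, this is Eq.~\eqref{e:field-c}.

\section{Upper bound on the remainder}
\label{app:upper}
Let $\alpha_*=w_*$ and $\lambda:=z_c(2+z_c)/2$. Because $\kappa=q+b\ge0$, the function $\alpha$ is smallest at the center, so
\begin{equation}
\sinh\zeta=\tfrac12(\alpha^{-2}-1)\,\alpha\le\lambda\alpha .
\end{equation}
Integrating Eq.~\eqref{e:field-c} gives $\int_0^{s_*}\dd s\,\alpha q=4D_0-R\alpha_*q_*$. By Eq.~\eqref{e:field-b}, we have $q+b^2\le3q-\bar P$ and $2\alpha_*q_*\ge b_*^2$. The integral in Eq.~\eqref{e:remainder} is therefore at most
\begin{align}
\lambda\int_0^{s_*}\dd s\;\alpha(3q-\bar P)&=\lambda\,(10D_0-3R\alpha_*q_*)\notag\\
&\le\lambda\,(10D_0-\tfrac32Rb_*^2).
\end{align}
The boundary term in Eq.~\eqref{e:remainder} equals $Rb_*^3/(2w_*)$. It is at most $\lambda Rb_*^2/2$, since $b_*\le\sinh\zeta_*\le\lambda w_*$. Thus $\Rem\le\lambda(10D_0-Rb_*^2)<10\lambda D_0$, which proves Eq.~\eqref{e:upper}.

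\section{Universal bound for self-bound gases}
\label{app:gas}
Let $P_*=0$ and $P\le\eps/3$. Equations~\eqref{e:field}, \eqref{e:signs} and~\eqref{e:local} continue into the vacuum, where $b=1-\alpha=O(r^{-1})$ and $q=O(r^{-2})$. All integrals in this appendix run over $0\le s<\infty$, and all boundary terms vanish. Equations~\eqref{e:field-c} and~\eqref{e:field-b} give
\begin{equation}\label{a:virial}
\int\dd s\;\alpha q=4D_0,\qquad \int\dd s\;\alpha b\,(b+2q)=6D_0 .
\end{equation}
Writing $\sinh\zeta=(\alpha^{-1}-\alpha)/2$ in Eq.~\eqref{e:local} and using Eqs.~\eqref{a:virial}, we obtain
\begin{equation}\label{a:DX}
D=2D_0+\tfrac12X,\qquad X:=\int\dd s\;\frac{q+b^2}{\alpha}.
\end{equation}
We bound $X$ in three steps.

(i) Equations~\eqref{e:field-a}--\eqref{e:field-c} imply
\begin{equation}
[r(b-q)]'=\tfrac12(\bar\eps-3\bar P)+q\,(q+2b)\ge0 .
\end{equation}
Hence $\delta:=b-q\ge0$, i.e., $q\le\kappa/2$. It follows that $b(b+2q)=\kappa^2-q^2\ge\frac34\kappa^2$, and Eq.~\eqref{a:virial} yields
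\begin{equation}\label{a:kappa}
\int\dd s\;\alpha\kappa^2\le8D_0 .
\end{equation}

(ii) Define $E:=\alpha\,[r(1-q)/\alpha]'$. By Eqs.~\eqref{e:field-c} and~\eqref{e:field-b},
\begin{align}
E&=w-\kappa+q+2\kappa q-2\bar P\notag\\
&=1-6q+10q^2+(10q-2)\,\delta+2\delta^2 .
\end{align}
We claim that, for all $q,\delta\ge0$,
\begin{equation}\label{a:E}
(1-q)^2\le5E,\qquad q+b^2\le5E .
\end{equation}
For the first inequality, write
\begin{equation}
5E-(1-q)^2=(2-7q)^2+10\,\delta\,(\delta+5q-1).
\end{equation}
This is nonnegative if $q\ge1/5$. If $q<1/5$, its minimum over $\delta$ is $(2-7q)^2-\frac52(1-5q)^2$, which is positive because $2-7q\ge2(1-5q)>0$. For the second inequality, write
\begin{equation}
5E-q-b^2=(5-31q+49q^2)+(48q-10)\,\delta+9\delta^2 .
\end{equation}
The first bracket has discriminant $-19$ and is positive, which settles the case $q\ge5/24$. If $q<5/24$, the minimum over $\delta$ is $(20-39q-135q^2)/9>0$.

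(iii) Let $Y:=\int\dd s\,(1-\alpha)^2E/\alpha$, which is finite. As in the proof of Hardy's inequality, we integrate by parts and apply the Cauchy-Schwarz inequality. With Eqs.~\eqref{a:kappa} and~\eqref{a:E},
\begin{equation}
Y=2\int\dd s\;(1-\alpha)(1-q)\,\kappa\le2\sqrt{5Y}\,\sqrt{8D_0}.
\end{equation}
Hence $Y\le160D_0$. Now split $\alpha^{-1/2}=\alpha^{1/2}+(1-\alpha)\alpha^{-1/2}$ and use the triangle inequality in $L^2$ with the measure $(q+b^2)\,\dd s$. Equations~\eqref{a:virial} and~\eqref{a:E} give
\begin{equation}
\sqrt X\le\sqrt{10D_0}+\sqrt{5Y}\le\bigl(\sqrt{10}+\sqrt{800}\,\bigr)\sqrt{D_0}.
\end{equation}
Thus $X<990D_0$, and Eq.~\eqref{a:DX} proves the upper bound in Eq.~\eqref{e:gas}.

\end{document}
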